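# Fill's perfect sampler for general chains: a proof by pulling back densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fill, Machida, Murdoch and Rosenthal (FMMR) showed that their extension of Fill's algorithm samples exactly, and interruptibly, from the stationary law of a Markov chain on a standard Borel space. We give a simpler complete proof. Each backward step of the algorithm composes the density of the current state with the update map that the step imputes. Once the composition of these maps is constant, so is the density.

## 1. Previous proofs and what is new

Fill [1] introduced his sampler for finite stochastically monotone chains. FMMR [2] extended it to general chains; a precursor is [4]. The main result of [2] is that its Algorithm 2.1 is exact and interruptible.

**The general proof** [2, §6] builds a stationary forward chain on a separate probability space. On that space, given coalescence, the two endpoints of the path are independent. Carrying this fact over to the algorithm takes three more steps:

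1. Reverse the whole path, to find its conditional law given its endpoint.
2. Show that the conditional law of the driving noise given the whole path is the product of the one-step conditional laws. This is Lemma 6.10 of [2]. It is derived there heuristically, and the rigorous proof is left as "an elementary but not-entirely-trivial exercise".
3. Chain these conditional laws together and transfer the independence between the two spaces [2, §§6.1–6.2].

**The shortest arguments** I know are the informal paragraph in [2, §2] and the rejection-sampling calculation, which goes back to [1] and appears in [3, §2], [5, §2.2] and [6]. Both still need the algorithm to be identified with a conditioned forward chain. The informal paragraph asserts this identification. Dobrow and Fill [5] treat the discrete case and state that the algorithm "is designed precisely to implement" the required conditional probability. The survey [6] describes its version as heuristic.

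**What is new** is a complete proof that does not make this identification. A one-step induction computes the joint density of the imputed noise and the current state, and the theorem is read off from that density. Steps 1–3 and the auxiliary forward chain all disappear. There is no conditioning on a path and no acceptance ratio. The proof is Section 3, and it quotes nothing beyond basic measure theory.

Section 4 deduces interruptibility. Sections 3–5 also cover three variants whose rigorous details are omitted in [2]: conservative detection, the algorithm that searches for its time window, and the cross-monotone algorithm. Section 6 removes a measurability hypothesis and corrects a side claim of [2].

**Credit.** The theorem is FMMR's, as is the observation that a coalesced value depends only on the noise. Tracking the law of a chain given an auxiliary process is the idea of strong stationary duality [7], which Fill already related to his sampler in [1]. Miclo [8] builds dual processes by pulling sets and measures back through random maps. Formula (5) below belongs to that family. My contribution is to derive it directly from the two identities that define the algorithm, and to use it in place of the general proof.

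## 2. The algorithm and the theorem

Let $\mathcal X$ and $\mathcal U$ be standard Borel spaces, let $\mu$ be a probability measure on $\mathcal U$, and let $(x,u)\mapsto\phi_u(x)\in\mathcal X$ be jointly measurable. Let $\pi$ be a stationary law of the kernel
$$K(x,B)=\mu\{u:\phi_u(x)\in B\}.$$
Sets and functions below are measurable. A formula in differentials is an equality of measures on the product space.

The algorithm is specified by two further kernels. The *time reversal* $\widetilde K$ is defined by
$$\pi(dy)\,\widetilde K(y,dx)=\pi(dx)\,K(x,dy).\tag{1}$$
The *imputation kernel* $I(x,y;\cdot)$ is the conditional law of $U$ given $(X,\phi_U(X))=(x,y)$, where $(X,U)\sim\pi\otimes\mu$. By definition, this means
$$\pi(dx)\,K(x,dy)\,I(x,y;dv)=\pi(dx)\,\mu(dv)\,\delta_{\phi_v(x)}(dy).\tag{2}$$
Both kernels exist on standard Borel spaces. We fix arbitrary versions.

Starting from a *seed* $Z_0$, draw, for $n=1,2,\dots$,
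$$Z_n\sim\widetilde K(Z_{n-1},\cdot),\qquad V_n\sim I(Z_n,Z_{n-1};\cdot).$$
Write $V_{1:n}=(V_1,\dots,V_n)$, and write $\mathbb P_z$ for the law of the process with seed $z$. For $u\in\mathcal U^n$ put
$$\Phi_u=\phi_{u_1}\circ\cdots\circ\phi_{u_n},\qquad C_n=\{u\in\mathcal U^n:\Phi_u\text{ is constant}\}.$$
For $n=0$, $\Phi$ is the identity. As in [2], we assume that $C_n$ is measurable; Section 6 removes this assumption.

**The algorithm.** Choose a window $t$ and a seed, and run $t$ steps. If $V_{1:t}\in C_t$, accept and output $Z_t$. Otherwise start again with fresh randomness, possibly with a new window and seed.

This is Algorithm 2.1 of [2], with $Z_k=\mathbf X_{t-k}$, $V_k=\mathbf U_{t-k+1}$ and $\Phi_{V_{1:t}}(x)=\mathbf Y_t(x)$. There all the $Z_k$ are drawn before the $V_k$. The joint law is the same, because no draw depends on an earlier $V_k$.

**Theorem 1 (FMMR).** *If the law of the seed is absolutely continuous with respect to $\pi$, then*
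$$\mathbb P(V_{1:t}\in A,\ Z_t\in B)=\mathbb P(V_{1:t}\in A)\,\pi(B)\tag{3}$$
*for all $t$, all $A\subseteq C_t$ and all $B\subseteq\mathcal X$. The same holds for every deterministic seed outside a $\pi$-null set $N$ that does not depend on $t$, $A$ or $B$.*

With $A=C_t$, this says that an accepted output has law $\pi$. Smaller sets $A$ give the conservative detection of coalescence in [2, §5].

## 3. The proof

Given the past, the pair $(V_{n+1},Z_{n+1})$ has law $Q(Z_n;\cdot)$, where $Q(y;dv,dx)=\widetilde K(y,dx)\,I(x,y;dv)$. Substituting (1) into (2) gives
$$\pi(dy)\,Q(y;dv,dx)=\mu(dv)\,\pi(dx)\,\delta_{\phi_v(x)}(dy).\tag{4}$$

Let the seed have density $h$ with respect to $\pi$. We claim that
$$\boxed{\ (V_{1:n},Z_n)\ \text{ has law }\ h(\Phi_u(x))\,\mu^n(du)\,\pi(dx).\ }\tag{5}$$
For $n=0$ this is the assumption on the seed. If it holds for $n$, then by (4) the law of $(V_{1:n},Z_n,V_{n+1},Z_{n+1})$ is
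$$h(\Phi_u(y))\,\mu^n(du)\,\pi(dy)\,Q(y;dv,dx)
=h(\Phi_u(y))\,\mu^n(du)\,\mu(dv)\,\pi(dx)\,\delta_{\phi_v(x)}(dy).$$
Integrating out $y$ replaces it by $\phi_v(x)$. Since $\Phi_u\circ\phi_v=\Phi_{(u,v)}$, this is (5) for $n+1$.

For $u\in C_t$, the density $h(\Phi_u(x))$ is a number $c(u)$ that does not depend on $x$. So on $C_t\times\mathcal X$ the law (5) is the product of $c(u)\mu^t(du)$ and $\pi(dx)$. This proves (3).

For deterministic seeds, fix $t,A,B$. Under $\mathbb P_z$, the difference between the two sides of (3) is a bounded measurable function of $z$. We have just shown that it integrates to zero against every probability measure $h\pi$, so it vanishes $\pi$-almost everywhere. Take $A=C_t\cap A'$, let $A'$ and $B$ range over countable generating algebras, and let $N$ be the union of the exceptional sets over all $t,A',B$. For $z\notin N$, both sides of (3) are finite measures in each of $A'$ and $B$, so the equality extends to all $A'$ and $B$. ∎

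**The discrete case.** When $\mathcal X$ and $\mathcal U$ are countable and $\pi>0$, the proof is a cancellation. The factor $K(x,y)$ cancels between $\widetilde K$ and $I$, leaving
$$Q(y;v,x)=\mu(v)\,\frac{\pi(x)}{\pi(y)}\,\mathbf 1\{\phi_v(x)=y\}.$$
The noise and the last state determine all the other states, so the product over $t$ steps telescopes:
$$\mathbb P_z(V_{1:t}=u,\ Z_t=x)=\mu^t(u)\,\frac{\pi(x)}{\pi(z)}\,\mathbf 1\{\Phi_u(x)=z\}.$$
If $\Phi_u$ is constant, this is proportional to $\pi(x)$.

## 4. Interruptibility and termination

For each $t$, fix an acceptance set $A_t\subseteq C_t$. Each attempt may choose its window and seed using the earlier attempts. We require only that the seed lie outside $N$ almost surely, which is automatic if its law is absolutely continuous with respect to $\pi$.

The *record* $R$ of a terminating run consists of all the failed attempts, together with the window, seed and imputed noise of the successful one. The number of Markov chain steps used is a function of $R$.

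**Corollary 2 (interruptibility).** *Given that the algorithm terminates, its output $W$ has law $\pi$ and is independent of $R$.*

*Proof.* Let $J$ be the index of the first success, and let $G$ be a set of records. Condition on the first $j-1$ attempts and on the window $t$ and seed $z\notin N$ of attempt $j$. The event $\{J=j,\ R\in G\}$ then has the form $\{V_{1:t}\in A\}$ with $A\subseteq C_t$. Applying (3) and averaging gives
$$\mathbb P(J=j,\ R\in G,\ W\in B)=\mathbb P(J=j,\ R\in G)\,\pi(B).$$
Sum over $j$. ∎

Algorithm 3.1 of [2] does not restart. It continues a single run until coalescence.

**Corollary 3 (searching for the window).** *Let the seed lie outside $N$ almost surely. Let $T$ be a stopping time for $(V_n)$ such that $V_{1:T}\in C_T$ whenever $T<\infty$. Given $T<\infty$, the state $Z_T$ has law $\pi$ and is independent of $T$.*

*Proof.* The event $\{T=t\}$ has the form $\{V_{1:t}\in A\}$ with $A\subseteq C_t$. By (3), averaged over the seed, $\mathbb P(T=t,\ Z_T\in B)=\mathbb P(T=t)\,\pi(B)$. ∎

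**Termination.** Taking $h=1$ in (5) gives
$$\int\mathbb P_z(V_{1:t}\in C_t)\,\pi(dz)=\mu^t(C_t).$$
The right side is the probability that coupling from the past [9] succeeds within $t$ steps, so this recovers [2, Remark 6.9(c)].

A composition with a constant factor is constant. Hence the integrand is nondecreasing in $t$. For the same reason, if $p=\mu^m(C_m)>0$ for some $m\ge1$, then $\mu^t(C_t)\ge1-(1-p)^{\lfloor t/m\rfloor}$. In that case the probability of coalescence increases to $1$ for $\pi$-almost every seed. With exact detection and a fixed absolutely continuous seed law, the searching algorithm therefore halts almost surely. So does the restarting algorithm, if its windows tend to infinity.

## 5. The stochastically monotone variant

FMMR apply their framework once more, to Algorithm 7.2 of [2], which uses no maps $\phi_u$. A one-step induction handles this too. We treat the more general cross-monotone form of [2, §7.4].

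Let $\mathcal X$ be a Polish space with a closed partial order, a least element $\hat0$ and a greatest element $\hat1$. As in [2], assume $\pi(\{\hat0\})>0$. (Machida [10] relaxes this under regularity conditions, which I do not treat.) Call a sub-Markov kernel $G$ *upward* if each $G(x,\cdot)$ is carried by $\{y:y\ge x\}$.

The algorithm is given $K$ and $\widetilde K$ as in (1), a Markov kernel $L$, and upward Markov kernels $M_{xy}(x',\cdot)$, jointly measurable in $(x,y,x')$, such that
$$\int K(x,dx')\,M_{xy}(x',\cdot)=L(y,\cdot)\qquad\text{for }x\le y.\tag{6}$$
The stochastically monotone case is $L=K$.

The algorithm runs $Z_0=\hat0,Z_1,\dots,Z_t$ with kernel $\widetilde K$. It then sets $Y_t=\hat1$ and draws $Y_{n-1}\sim M_{Z_nY_n}(Z_{n-1},\cdot)$ for $n=t,\dots,1$. It accepts $Z_t$ if $Y_0=\hat0$.

**Theorem 4 (FMMR).** *Put $\ell_n(y)=L^n(y,\{\hat0\})/\pi(\{\hat0\})$. Then*
$$\mathbb P(\text{accept},\ Z_t\in B)=\ell_t(\hat1)\,\pi(B).$$

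*Proof.* Define random functions by
$$a_0=\mathbf 1_{\{\hat0\}},\qquad a_{n+1}(y)=\int M_{Z_{n+1}y}(Z_n,dy')\,a_n(y').$$
The function $a_n$ depends only on $Z_0,\dots,Z_n$, and the acceptance probability given $Z_0,\dots,Z_t$ is $a_t(\hat1)$. We claim that, for every upward $G$,
$$\mathbb E\int G(Z_n,dy)\,a_n(y)=\iint\pi(dx)\,G(x,dy)\,\ell_n(y).\tag{7}$$

For $n=0$ both sides equal $G(\hat0,\{\hat0\})$, because $G(x,\{\hat0\})=0$ for $x\ne\hat0$.

For the inductive step, integrate out $Z_{n+1}$. The left side of (7) for $n+1$ and $G$ becomes the left side for $n$ and the upward kernel
$$G'(x',dy')=\iint\widetilde K(x',dx)\,G(x,dy)\,M_{xy}(x',dy').$$
By the induction hypothesis and (1), it equals
$$\int\pi(dx)\int G(x,dy)\int K(x,dx')\int M_{xy}(x',dy')\,\ell_n(y').$$
By (6), the two inner integrals give $\ell_{n+1}(y)$. This proves (7). Now take $n=t$ and $G(x,\cdot)=\mathbf 1_B(x)\,\delta_{\hat1}$. ∎

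Summing over attempts, as in Corollary 2, shows that given termination the output has law $\pi$ and is independent of the sequence of windows used. It is therefore independent of the number of steps.

## 6. Two remarks

**Almost-everywhere coalescence suffices.** By (5), the conditional law of $Z_n$ given $V_{1:n}=u$ has $\pi$-density proportional to $h\circ\Phi_u$. It therefore equals $\pi$ exactly when $h\circ\Phi_u$ is $\pi$-almost everywhere constant. In particular, the proof of Theorem 1 is unchanged if $C_n$ is replaced by the larger set
$$C_n^*=\bigl\{u:\ (\pi\otimes\pi)\{(x,x'):\Phi_u(x)=\Phi_u(x')\}=1\bigr\},$$
with $c(u)=\int h\circ\Phi_u\,d\pi$. The set $C_n^*$ is always measurable, by Tonelli's theorem and the measurability of the diagonal of $\mathcal X$. So Theorem 1 holds for all measurable $A\subseteq C_t$, whether or not $C_t$ itself is measurable.

**The stopping-time hypothesis in Corollary 3 cannot be dropped.** Section 5 of [2] states that the first coalescence time may be replaced by any later time $T'$ determined by the whole noise sequence. As stated, this is false.

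Take $\mathcal X=\mathcal U=\{0,1\}$, with $\pi=\mu$ uniform and $\phi_u(x)=u$. Then $Z_1,Z_2,\dots$ are independent fair bits, $V_{n+1}=Z_n$, and coalescence occurs at time $1$. The time $T'=\min\{n\ge1:V_{n+1}=0\}$ is almost surely finite and is determined by the noise, but $Z_{T'}=0$. The doubling rule proposed in [2] is a stopping time, so Corollary 3 covers it.
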